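\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\dx{\delta x}
\def\dt{\delta t}
\def\calP{\mathcal{P}}
\def\calK{\mathcal{K}}
\def\calI{\mathcal{I}}
\def\calL{\mathcal{L}}
\def\calT{\mathcal{T}}
\def\calV{\mathcal{V}}
\def\ahat{\widehat{a}}

\title{Optimal error estimates for one-dimensional aggregation equations and their kinetic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the aggregation equation $\pa_t\rho+\pa_x(a(W'*\rho)\rho)=0$, with a pointy potential $W$ and a nonlinear function $a$. James and Vauchelet introduced a finite volume scheme for its measure solutions and proved convergence without a rate. We prove that the error is of order $1/2$ in every Wasserstein distance of finite exponent, for any Lipschitz function $a$, and that this order is optimal for every attractive interaction. For the underlying kinetic model we obtain the rate $\sqrt\eps$ in the hydrodynamical limit. Finally we prove that the asymptotic preserving splitting scheme approximates the kinetic solution at order $1/2$, uniformly in $\eps\in(0,\infty)$. All the estimates hold beyond blow-up, for measure data which need not be at equilibrium.
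\end{abstract}

\section{Introduction}

We study how fast numerical schemes approach the solutions of
\begin{equation}\label{eq:agg}
\pa_t\rho+\pa_x\big(a(W'*\rho)\rho\big)=0,\qquad \rho(0)=\rho^{ini}.
\end{equation}
Here $\rho$ is the density of a population whose members interact through the potential $W$. Nonlinear functions $a$ arise for instance in bacterial chemotaxis \cite{JVchemo}. The total mass is set to $1$, which amounts to rescaling $a$. We work with the potentials of James and Vauchelet \cite{JV}.

\begin{definition}
A potential $W$ is called pointy if $W''=-\delta_0+w$ with $w\in C_b(\RR)\cap L^1(\RR)$. We then write $W'=-\frac12\,\mathrm{sgn}+g$, where $g$ is bounded and $g'=w$, and we set $w_\infty=\|w\|_\infty$.
\end{definition}

The field $W'*\rho$ and its discrete versions take their values in the interval $\calI=[\inf g-\frac12,\sup g+\frac12]$. We only assume that, for some $\alpha\geq0$ and $c>0$,
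\begin{equation}\label{hyp:a}
|a(u)-a(u')|\leq\alpha|u-u'|,\qquad |a(u)|\leq c,\qquad u,u'\in\calI,
\end{equation}
and we put $L=2\alpha w_\infty$. The interaction is attractive when $a$ is nondecreasing. Smooth solutions may then concentrate into Dirac masses in finite time. They are continued as gradient flows when $a=\mathrm{id}$ \cite{CDFLS}, and as duality solutions in the nonlinear case \cite{JVdual}.

The main theorem of \cite{JV} states that, in the attractive case and for compactly supported data, a Lax--Friedrichs scheme built on the Vol'pert chain rule converges to the duality solution. The proof is by compactness. For $a=\mathrm{id}$, convergence in any dimension was then proved in \cite{CJLV}, and Delarue, Lagouti\`ere and Vauchelet \cite{DLV} obtained the order $1/2$ in the quadratic Wasserstein distance for upwind type schemes, with numerical evidence of optimality. Their argument symmetrizes the interaction, which requires a linear $a$. A formally second order scheme is shown to converge in \cite{CFS}, where an extension to nonlinear $a$ is indicated. When $w=0$, the primitive of $\rho$ solves a scalar conservation law, and Kuznetsov's $L^1$ estimate \cite{Kuz} applies to monotone schemes. We know of no error estimate when $a$ is nonlinear and $w\neq0$, which is the situation in chemotaxis.

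Equation \eqref{eq:agg} is also the limit as $\eps\to0$ of the kinetic model
\begin{equation}\label{eq:kin}
\pa_tf_\eps+v\pa_xf_\eps=\frac1\eps\big(\rho_\eps E(v,W'*\rho_\eps)-f_\eps\big),\qquad \rho_\eps=\int f_\eps\,dv .
\end{equation}
This limit is justified in \cite{JV}, again by compactness. The same paper proposes a splitting scheme which is asymptotic preserving (AP): on a fixed space-time grid, it tends to a scheme for \eqref{eq:agg}. Fabr\`eges, Lagouti\`ere, Tran Tien and Vauchelet \cite{FLTV} proved the rate $\sqrt\eps$, in the Wasserstein distance of exponent $1$, for two velocities, $a=\mathrm{id}$ and $W=-\frac12|x|$. They left the case of general pointy potentials open. For the vanishing viscosity limit with $a=\mathrm{id}$, the corresponding rate is in \cite{LST}. Local relaxation systems and their discretizations are analyzed in \cite{KT,LW,FR}.

Our aim is to give sharp rates for all these approximations. Let $d_p$ be the Wasserstein distance of exponent $p<\infty$, let $\dx\leq1$ and $\delta v$ be the space and velocity steps, and let a subscript $\delta$ denote numerical solutions. On bounded time intervals and for a fixed CFL number, we prove
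\begin{align*}
d_p\big(\rho_\delta^n,\rho(t_n)\big)&\leq C\sqrt{\dx} &&\text{(Theorem \ref{th:macro})},\\
d_p\big(\rho_\eps(t),\rho(t)\big)&\leq C\sqrt{\eps} &&\text{(Theorem \ref{th:hydro})},\\
\sup_{\eps>0}\,d_1\big(f_\delta^n,f_\eps(t_n)\big)&\leq C\big(\sqrt{\dx}+\delta v\big) &&\text{(Theorem \ref{th:AP})}.
\end{align*}
No monotonicity of $a$ is needed, so that the repulsive case, simulated without proof in \cite{JV}, is included. In the last estimate, uniformity in $\eps$ costs nothing on the order. This is in contrast with the usual argument \cite{GJL}, which takes the better of one bound for small $\eps$ and another for large $\eps$.

Several tools are borrowed. The formulation of conservation laws by a differential inclusion for the quantile function, and its link with rearrangements, are due to Brenier \cite{Brenier}; see also \cite{BBL}, and \cite{BCDP} for Newtonian aggregation. The reading of a scheme as a random walk comes from \cite{DL,DLV}. The use of the convexity of transport costs for kinetic equations goes back to Tanaka \cite{Tanaka}, and our smoothing of the cost $|z|$ plays the role of Kuznetsov's mollifier. The main new step is to write \eqref{eq:kin} and its discretization as averages of free flights with the \emph{same} weights. The flights are compared one by one, and a corrector makes the splitting errors telescope.

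The paper is organized as follows. Section \ref{sec:agg} deals with \eqref{eq:agg} and its discretization. Section \ref{sec:AP} contains the hydrodynamical limit and the analysis of the AP scheme. In Section \ref{sec:ex} we prove that the rates are optimal, we answer the question of \cite{FLTV} for their whole class of potentials and in any dimension, and we return to chemotaxis.

\section{Aggregation equation}\label{sec:agg}

\subsection{Duality and Lagrangian solutions}

Let $\calP_1(\RR)$ be the set of probability measures with finite first moment, and $\calK$ the cone of nondecreasing functions in $L^1(0,1)$. To $\rho\in\calP_1(\RR)$ we associate $F(x)=\rho((-\infty,x])$ and the quantile function $X_\rho(m)=\inf\{x:F(x)>m\}$, which lies in $\calK$. We often regard $m$ as a uniform random variable on $(0,1)$, so that $X_\rho(m)$ has law $\rho$. We write $\langle\cdot,\cdot\rangle$ for the integral of a product.

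Two classical facts on optimal transport are used \cite{Villani}. First, for a convex $\phi\geq0$, the minimum of $\EE\phi(x-y)$ over all couplings $(x,y)$ of $\mu$ and $\nu$ is $\int_0^1\phi(X_\mu-X_\nu)\,dm$. In particular $d_p(\mu,\nu)=\|X_\mu-X_\nu\|_p$. Second, by Kantorovich duality, optimal costs are convex: the cost between two mixtures with the same weights is at most the average of the costs between their components.

We also need finite speed of propagation. If a weakly continuous curve of probability measures solves $\pa_t\rho+\pa_xJ=0$ with $|J|\leq c\rho$, then $\pa_tF=-J$. Thus $F(t,x+ct)$ is nondecreasing in $t$ and $F(t,x-ct)$ is nonincreasing, which means that
\begin{equation}\label{speed}
\|X_{\rho(t)}-X_{\rho(s)}\|_\infty\leq c|t-s| .
\end{equation}

The field $u=W'*\rho$ has the one-sided limits $u(x^\pm)=\frac12-F(x^\pm)+g*\rho(x)$. With $A'=a$, the flux of \cite{JV,JVdual} is $J=-\pa_xA(u)+a(u)\,w*\rho$. By the Vol'pert chain rule \cite[Theorem 3.96]{AFP},
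\begin{equation}\label{flux}
J=\ahat_\rho\,\rho,\qquad \ahat_\rho(x)=\int_0^1a\big((1-\theta)u(x^-)+\theta u(x^+)\big)\,d\theta .
\end{equation}
We call \emph{weak solution} a weakly continuous curve of probability measures which starts from $\rho^{ini}$ and solves $\pa_t\rho+\pa_xJ=0$ in the sense of distributions with this flux. The duality solution of \cite{JV,JVdual} is required to satisfy this equation, so it is a weak solution. We use nothing else about it.

For $X\in L^1(0,1)$ we set
$$
U[X](m)=\frac12-m+\int_0^1g\big(X(m)-X(m')\big)\,dm',\qquad b[X]=a(U[X]).
$$
Since $g$ is $w_\infty$-Lipschitz,
\begin{equation}\label{Ulip}
\big|U[X](m)-U[Y](m')\big|\leq|m-m'|+w_\infty\big(|X(m)-Y(m')|+\|X-Y\|_1\big),
\end{equation}
and therefore
\begin{equation}\label{blip}
\|b[X]-b[Y]\|_p\leq\alpha\|U[X]-U[Y]\|_p\leq L\|X-Y\|_p,\qquad 1\leq p\leq\infty .
\end{equation}

Let $X=X_\rho$. Each atom $x$ of $\rho$ corresponds to an interval $(F(x^-),F(x))$ on which $X=x$. We call it a \emph{plateau} of $X$. On this plateau $U[X]$ decreases affinely from $u(x^-)$ to $u(x^+)$, whereas $U[X]=u\circ X$ almost everywhere outside the plateaus. Let $P_X$ be the operator which replaces a function by its mean on each plateau and leaves it unchanged elsewhere. It is the orthogonal projection of $L^2(0,1)$ onto the functions of $X$, and $\ahat_\rho\circ X=P_Xb[X]$. Hence weak solutions are characterized by
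\begin{equation}\label{weak}
\frac{d}{dt}\int_0^1\psi(X(t))\,dm=\big\langle\psi'(X(t)),b[X(t)]\big\rangle,\qquad\psi\in C_c^\infty(\RR).
\end{equation}

We say that a bounded function $\sigma$ is \emph{spreading} for $X$ if it is nondecreasing with zero mean on each plateau, and vanishes elsewhere. Chebyshev's integral inequality then gives
\begin{equation}\label{cheb}
\langle\sigma,H\rangle\geq0\quad\text{if $H\in L^1$ is nondecreasing on each plateau of $X$.}
\end{equation}

\begin{definition}
A curve $\rho:[0,T]\to\calP_1(\RR)$ starting from $\rho^{ini}$, with quantile functions $X(t)$, is a Lagrangian solution of \eqref{eq:agg} if $t\mapsto X(t)-X(0)$ is Lipschitz with values in $L^2(0,1)$ and if, for almost every $t$,
\begin{equation}\label{VI}
\big\langle b[X(t)]-\dot X(t),Y-X(t)\big\rangle\leq0\quad\text{for all }Y\in\calK\text{ with }Y-X(0)\in L^2 .
\end{equation}
\end{definition}

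\begin{proposition}\label{prop:sol}
Let $W$ be pointy, let \eqref{hyp:a} hold, and let $\rho^{ini}\in\calP_1(\RR)$. For every $T>0$ there is a unique Lagrangian solution, and it is a weak solution. Conversely, a weak solution $\rho$ is the Lagrangian solution if $a$ is nondecreasing, or if $\rho(t)$ has no atom for almost every $t$. In particular, the duality solution of the attractive case is the Lagrangian solution.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be a closed convex subset of a Hilbert space, with normal cone $N_{\mathcal C}$, and let $B$ be a Lipschitz map of this space. Then $\dot Z+N_{\mathcal C}(Z)\ni B(Z)$ has a unique Lipschitz solution on $[0,T]$ for each $Z(0)\in\mathcal C$ \cite[Chapter III]{Brezis}. By \eqref{blip}, this applies to $\mathcal C=\{Z\in L^2:X(0)+Z\in\calK\}$, $B(Z)=b[X(0)+Z]$ and $Z(0)=0$, and gives existence and uniqueness. For small $\eta>0$, the functions $Y=X\pm\eta\psi'(X)$ belong to $\calK$. So \eqref{VI} yields $\langle b[X]-\dot X,\psi'(X)\rangle=0$, which is \eqref{weak}.

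Let now $\rho$ be a weak solution. By \eqref{speed}, $X-X(0)$ is Lipschitz in $L^2$. Let $t\in(0,T)$ be a time where it is differentiable. The derivatives $\psi'$ are dense in $L^2(\rho(t))$, so \eqref{weak} gives $P_X\dot X=P_Xb[X]$. On a plateau of $X(t)$, the quotient $(X(t+h)-X(t))/h$ is nondecreasing if $h>0$ and nonincreasing if $h<0$. Thus $\dot X$ is constant there, and $\dot X=P_Xb[X]$. If there is no atom, then $\dot X=b[X]$ and \eqref{VI} holds. If $a$ is nondecreasing, then $b[X]$ is nonincreasing on each plateau. Hence $\dot X-b[X]$ is spreading, and \eqref{VI} follows from \eqref{cheb}.
\end{proof}

From now on $\rho$ denotes the Lagrangian solution and $X$ its quantile function.

\subsection{Numerical discretization}

Let $x_i=i\dx$ for $i\in\mathbb Z$, $t_n=n\dt$ and $\lambda=\dt/\dx$. We start from $\rho_i^0=\rho^{ini}([x_i,x_{i+1}))/\dx$. Given $(\rho_i^n)_i$, we set
$$
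\rho_\delta^n=\dx\sum_i\rho_i^n\,\delta_{x_i},\qquad M_i^n=\dx\sum_{k\leq i}\rho_k^n,
$$
and we define the discrete field by
\begin{equation}\label{udis}
u^n_{i+1/2}=\frac12-M_i^n+g*\rho_\delta^n(x_i),\qquad u_i^n=\frac{u^n_{i-1/2}+u^n_{i+1/2}}2 .
\end{equation}
The scheme reads
\begin{gather}
\rho_i^{n+1}=\rho_i^n-\lambda\big(J^n_{i+1/2}-J^n_{i-1/2}\big)+\frac{\lambda c}2\big(\rho^n_{i+1}-2\rho_i^n+\rho^n_{i-1}\big),\label{scheme}\\
J^n_{i+1/2}=a^n_{i+1/2}\,\frac{\rho_i^n+\rho_{i+1}^n}2,\qquad
a^n_{i+1/2}=\int_0^1a\big((1-\theta)u_i^n+\theta u^n_{i+1}\big)\,d\theta .\label{Jdis}
\end{gather}

\begin{remark}\label{rem:scheme}
This is the scheme of \cite{JV}, written on the whole line. Indeed $a^n_{i+1/2}$ is the difference quotient of $A$ between $u_i^n$ and $u_{i+1}^n$. Moreover, if $u^n_{i+1/2}=(S^n_{i+1}-S^n_i)/\dx$, then \eqref{udis} solves the discrete elliptic equation used there,
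$$
-\frac{S^n_{i+1}-2S^n_i+S^n_{i-1}}{\dx^2}+\sum_k\rho_k^n\int_{(i-1-k)\dx}^{(i-k)\dx}w(z)\,dz=\rho_i^n .
$$
Apart from a misprinted index, we make three adjustments to the March 2014 arXiv text, for consistency with \eqref{eq:agg}. The factor of the flux difference is $\lambda$ instead of $\lambda/2$. The additive constant in $u$ is that of $W'*\rho$, instead of being fixed by $u=0$ on the left boundary. A difference quotient between two equal arguments is defined by continuity, instead of being set to $0$.
\end{remark}

\subsection{Numerical analysis}

We first compare the exact evolution with a random displacement which has nearly the right mean. This lemma serves both for the scheme and for the kinetic model.

\begin{lemma}\label{lem:step}
Let $2\leq p<\infty$, $s\geq0$, $\tau>0$ and $h\geq0$. Let $Y\in\calK$ be such that $Y-X(s)$ is bounded, and set $d=\|Y-X(s)\|_p$. Let $\xi$ be a bounded random variable such that
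$$
\EE[\xi\,|\,m]=\tau\big(\beta(m)+\sigma(m)\big),\qquad|\beta|\leq c,\qquad|\beta-b[Y]|\leq Lh,
$$
where $\sigma$ is spreading for $Y$. Then the law $\mu$ of $Y(m)+\xi$ satisfies
$$
d_p\big(\mu,\rho(s+\tau)\big)^2\leq(1+4L\tau)d^2+4L\tau(c\tau+h)^2+(p-1)\big(c^2\tau^2+\|\xi\|_p^2\big).
$$
\end{lemma}

\begin{proof}
The differential of $Z\mapsto\frac12\|Z\|_p^2$ is $Z^\star=\|Z\|_p^{2-p}|Z|^{p-2}Z$, with $0^\star=0$, and $\|Z^\star\|_{p'}=\|Z\|_p$. The second differential at $Z\neq0$ in a direction $H$ is nonnegative. It is at most $(p-1)\|Z\|_p^{2-p}\int|Z|^{p-2}H^2$, hence at most $(p-1)\|H\|_p^2$ by H\"older's inequality. This gives the standard inequalities
\begin{equation}\label{smooth}
\begin{gathered}
\|Z_1^\star-Z_2^\star\|_{p'}\leq(p-1)\|Z_1-Z_2\|_p,\\
\|Z+H\|_p^2\leq\|Z\|_p^2+2\langle Z^\star,H\rangle+(p-1)\|H\|_p^2 .
\end{gathered}
\end{equation}

For $0\leq r\leq\tau$, write $X_r=X(s+r)$ and $Z_r=Y-X_r$. By \eqref{speed}, $Z_r$ is bounded and $\|Z_r-Z_{r'}\|_p\leq c|r-r'|$. For small $\eta>0$, the map $z\mapsto\eta|z|^{p-2}z$ is nondecreasing and $1$-Lipschitz for $|z|\leq\|Z_r\|_\infty$. Each increment of $X_r+\eta|Z_r|^{p-2}Z_r$ is then a convex combination of the corresponding increments of $X_r$ and $Y$, so this function belongs to $\calK$. Inserting it in \eqref{VI}, we get $\langle Z_r^\star,b[X_r]-\dot X_r\rangle\leq0$ for almost every $r$. Therefore
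\begin{equation}\label{step1}
\|Z_\tau\|_p^2=d^2-2\int_0^\tau\langle Z_r^\star,\dot X_r\rangle\,dr\leq d^2-2\int_0^\tau\langle Z_r^\star,b[X_r]\rangle\,dr .
\end{equation}

Next, $Z_\tau^\star$ is nonincreasing on each plateau of $Y$, so $\langle Z_\tau^\star,\sigma\rangle\leq0$ by \eqref{cheb}. Since $(Y+\xi,X_\tau)$ is a coupling of $\mu$ and $\rho(s+\tau)$, \eqref{smooth} gives
$$
d_p\big(\mu,\rho(s+\tau)\big)^2\leq\|Z_\tau+\xi\|_p^2\leq\|Z_\tau\|_p^2+2\tau\langle Z_\tau^\star,\beta\rangle+(p-1)\|\xi\|_p^2 .
$$
By \eqref{step1}, the right-hand side is at most
$$
d^2+2\int_0^\tau\langle Z_r^\star,\beta-b[X_r]\rangle\,dr+2\int_0^\tau\langle Z_\tau^\star-Z_r^\star,\beta\rangle\,dr+(p-1)\|\xi\|_p^2 .
$$
We have $\|Z_r\|_p\leq d+c\tau$, and $\|\beta-b[X_r]\|_p\leq L(\|Z_r\|_p+h)$ by \eqref{blip}. So the second term is at most $2L\tau(d+c\tau+h)^2\leq4L\tau d^2+4L\tau(c\tau+h)^2$. By \eqref{smooth}, the third one is at most $(p-1)c^2\tau^2$.
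\end{proof}

The next lemma shows that one step of the scheme is such a displacement. We denote by $Y^n$ the quantile function of $\rho_\delta^n$.

\begin{lemma}\label{lem:walk}
Assume the CFL condition
\begin{equation}\label{CFL}
2\lambda c\leq1 .
\end{equation}
Then $\rho_\delta^n\in\calP_1(\RR)$ for all $n$, and $\rho_\delta^{n+1}$ is the law of $Y^n(m)+\xi$, where
$$
\EE[\xi\,|\,m]=\dt\,(\beta+\sigma),\qquad|\beta|\leq\max_\calI|a|,\qquad|\beta-b[Y^n]|\leq L\dx,
$$
and $\sigma$ is spreading for $Y^n$. Given $m$, one has $\xi=\pm\dx$ with probability $\lambda(c\pm\beta(m))$ and $\xi=0$ otherwise, the sign being determined by $m$.
\end{lemma}

\begin{proof}
We argue by induction and drop the index $n$. Let $m_i=\frac12(M_{i-1}+M_i)$ and $G=g*\rho_\delta$, so that
$$
u_i=\tfrac12-m_i+\tfrac12\big(G(x_{i-1})+G(x_i)\big).
$$
The intervals $(m_i,m_{i+1})$ cover $(0,1)$ up to a null set. On each nonempty one, let $\widetilde U$ be the affine function going from $u_i$ to $u_{i+1}$, and let $\beta=a(\widetilde U)$. There, $\widetilde U(m)-\frac12+m$ is a convex combination of $G(x_{i-1})$, $G(x_i)$ and $G(x_{i+1})$, while $Y(m)\in\{x_i,x_{i+1}\}$. Hence $|\widetilde U-U[Y]|\leq2w_\infty\dx$, and $|\beta-b[Y]|\leq L\dx$. Moreover \eqref{Jdis} becomes $\dx\,J_{i+1/2}=\int_{m_i}^{m_{i+1}}\beta\,dm$.

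Define $\xi$ as in the statement, with the sign $+$ on the upper half $(m_i,M_i)$ of each plateau and the sign $-$ on the lower half $(M_{i-1},m_i)$. The probabilities lie in $[0,1]$ by \eqref{CFL}. The net mass sent from $x_i$ to $x_{i+1}$ is
$$
\lambda\int_{m_i}^{M_i}(c+\beta)\,dm-\lambda\int_{M_i}^{m_{i+1}}(c-\beta)\,dm=\lambda\dx\Big(J_{i+1/2}-\frac c2(\rho_{i+1}-\rho_i)\Big),
$$
as in \eqref{scheme}. So $Y+\xi$ has law $\rho_\delta^{n+1}$. Finally $\EE[\xi\,|\,m]=\dt(\beta+\sigma)$, with $\sigma=-c$ on the lower halves and $\sigma=c$ on the upper halves. This function is spreading.
\end{proof}

\begin{theorem}\label{th:macro}
Let $W$ be pointy and $\rho^{ini}\in\calP_1(\RR)$, and assume \eqref{hyp:a} and \eqref{CFL}. Let $\rho$ be the Lagrangian solution of \eqref{eq:agg}, which is the duality solution in the attractive case. Then, for $2\leq p<\infty$ and all $n$, the scheme \eqref{udis}--\eqref{Jdis} satisfies
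$$
d_p\big(\rho_\delta^n,\rho(t_n)\big)\leq e^{2Lt_n}\Big(\sqrt{3p\,\kappa\,c\,t_n\,\dx}+2\dx\Big),\qquad\kappa=(2\lambda c)^{\frac2p-1}.
$$
\end{theorem}

\begin{proof}
We have $\|Y^0-X(0)\|_\infty\leq\dx$. Lemma \ref{lem:walk} gives $\|Y^{n+1}-Y^n\|_q\leq\dx$ for every finite $q$, hence also for $q=\infty$. So $Y^n-X(t_n)$ is bounded, and Lemma \ref{lem:step} applies with $\tau=\dt$ and $h=\dx$. Here $\kappa\geq1$, and
$$
c\dt+\dx\leq\tfrac32\dx,\qquad c^2\dt^2\leq\kappa c\,\dt\,\dx,\qquad\|\xi\|_p^2\leq(2\lambda c)^{2/p}\dx^2=2\kappa c\,\dt\,\dx .
$$
Thus $z_n=d_p(\rho_\delta^n,\rho(t_n))^2+\frac94\dx^2$ satisfies $z_0\leq4\dx^2$ and
$$
z_{n+1}\leq(1+4L\dt)z_n+3p\,\kappa c\,\dt\,\dx .
$$
It follows that $z_n\leq e^{4Lt_n}(4\dx^2+3p\,\kappa c\,t_n\dx)$.
\end{proof}

\begin{remark}
For $p=2$ one has $\kappa=1$, so the bound does not depend on $\lambda$. It also controls $d_p$ for $1\leq p\leq2$. The piecewise constant reconstruction of \cite{JV} is within distance $\dx$ of $\rho_\delta^n$, so it converges at the same rate.
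\end{remark}

\section{Asymptotic preserving scheme}\label{sec:AP}

In this section the velocity set is $V=[-c,c]$. The equilibrium is a family of probability measures $E(u)$ on $V$ such that
\begin{equation}\label{hyp:E}
d_1\big(E(u),E(u')\big)\leq\alpha|u-u'|,\qquad u,u'\in\calI .
\end{equation}
This covers the $C^2$ densities $E(v,u)\,dv$ of \cite{JV}, as well as discrete velocity models. We let $a(u)$ be the mean of $E(u)$; it satisfies \eqref{hyp:a}. On $\RR\times V$, the distance $d_1$ is built on $|x-x'|+|v-v'|$.

\subsection{Hydrodynamical limit}

For $\mu\in\calP_1(\RR)$ and $u=W'*\mu$, the product $\mu E(u)$ is understood as in \eqref{flux}:
$$
\Pi[\mu]=\mu(dx)\,\widehat E_\mu(x)(dv),\qquad\widehat E_\mu(x)=\int_0^1E\big((1-\theta)u(x^-)+\theta u(x^+)\big)\,d\theta .
$$
It is the ordinary product when $\mu$ has no atom. Let $m^*$ be a second uniform variable, independent of $m$. For $Y\in\calK$, let $\calV[Y]$ be the quantile of order $m^*$ of the measure $E(U[Y](m))$. If $Y=X_\mu$, then $(Y(m),\calV[Y])$ has law $\Pi[\mu]$. By \eqref{hyp:E} and \eqref{blip},
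\begin{equation}\label{Vlip}
\EE\big[\calV[Y]\,\big|\,m\big]=b[Y](m),\qquad\EE\big|\calV[Y]-\calV[Y']\big|\leq L\|Y-Y'\|_1 .
\end{equation}

Let $\calT_\tau$ be the push-forward by $(x,v)\mapsto(x+\tau v,v)$, and let $k_\eps(\tau)=\eps^{-1}e^{-\tau/\eps}$. Given $f^{ini}\in\calP_1(\RR\times V)$, with first marginal $\rho^{ini}$, we write \eqref{eq:kin} in Duhamel form:
\begin{equation}\label{duhamel}
f_\eps(t)=e^{-t/\eps}\,\calT_tf^{ini}+\int_0^tk_\eps(t-s)\,\calT_{t-s}\Pi[\rho_\eps(s)]\,ds .
\end{equation}
The weights add up to $1$. For $d_1$, the map $\Pi$ is $(1+L)$-Lipschitz by \eqref{Vlip}, and $\calT_\tau$ is $(1+\tau)$-Lipschitz. Picard iteration therefore gives a unique solution in $C([0,\infty);\calP_1(\RR\times V))$. The flux $\int vf_\eps\,dv$ is bounded by $c\rho_\eps$, so the quantile function $X_\eps$ of $\rho_\eps$ satisfies \eqref{speed}.

\begin{lemma}\label{lem:renew}
Let $z$ be bounded and measurable on $[0,T]$, and let $B\in\RR$, $R\geq0$. If
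$$
z(t)\leq e^{-t/\eps}B+\int_0^tk_\eps(t-s)z(s)\,ds+R\qquad\text{on }[0,T],
$$
then $z(t)\leq B+R(1+t/\eps)$.
\end{lemma}

\begin{proof}
Write the right-hand side as $\widetilde z(t)+R$. Then $\widetilde z(0)=B$ and $\eps\widetilde z\,'=z-\widetilde z\leq R$ almost everywhere.
\end{proof}

\begin{theorem}\label{th:hydro}
Let $W$ be pointy, let \eqref{hyp:E} hold, and let $f^{ini}\in\calP_1(\RR\times V)$. For $2\leq p<\infty$ there is a constant $C_p$, depending only on $p$ and with $C_2=4$, such that
$$
d_p\big(\rho_\eps(t),\rho(t)\big)\leq C_p\,c\,e^{2Lt}\sqrt{\eps t},\qquad t\geq0,\quad\eps>0 .
$$
\end{theorem}

\begin{proof}
Fix $T>0$ and set
$$
y(t)=e^{-4Lt}d_p\big(\rho_\eps(t),\rho(t)\big)^2,\qquad\bar y=\max_{[0,T]}y,\qquad q=\frac p2,\qquad K=2pc^2 .
$$
By \eqref{speed}, $y$ is continuous and $y(t)\leq4c^2t^2$. Let $s<t$ and $\tau=t-s$. The first marginal $\mu_{s,t}$ of $\calT_\tau\Pi[\rho_\eps(s)]$ is the law of $Y+\tau\calV[Y]$, with $Y=X_\eps(s)$. Lemma \ref{lem:step}, with $\beta=b[Y]$, $\sigma=0$ and $h=0$, gives
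\begin{equation}\label{flight}
d_p\big(\mu_{s,t},\rho(t)\big)^2\leq e^{4L\tau}\Big(d_p\big(\rho_\eps(s),\rho(s)\big)^2+K\tau^2\Big).
\end{equation}
The first marginal of $\calT_tf^{ini}$ is within distance $2ct$ of $\rho(t)$, and $4c^2\leq K$. By \eqref{duhamel} and the convexity of $d_p^p$,
$$
y(t)^q\leq e^{-t/\eps}(Kt^2)^q+\int_0^tk_\eps(\tau)\big(y(t-\tau)+K\tau^2\big)^q\,d\tau .
$$
The first term is at most $\int_t^\infty k_\eps(\tau)(K\tau^2)^q\,d\tau$. In the second we use $(y+r)^q\leq y^q+qr(y+r)^{q-1}$. For $t\leq T$ we obtain
$$
y(t)^q\leq\int_0^tk_\eps(t-s)y(s)^q\,ds+R,\qquad R=q\int_0^\infty k_\eps(\tau)K\tau^2(\bar y+K\tau^2)^{q-1}\,d\tau .
$$
The norm of $K\tau^2$ in $L^q(k_\eps\,d\tau)$ is $\nu=K\,\Gamma(p+1)^{2/p}\eps^2$. By the H\"older and Minkowski inequalities, $R\leq q\nu(\bar y+\nu)^{q-1}$. Lemma \ref{lem:renew} now gives
$$
\bar y^q\leq q\nu(\bar y+\nu)^{q-1}(1+T/\eps).
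$$
Distinguishing the cases $\bar y\leq\nu$ and $\bar y>\nu$, we deduce $\bar y\leq q2^{q-1}\nu(1+T/\eps)$. If $T\geq\eps$, this is at most $C_p^2c^2\eps T$, with $C_p^2=p^22^{p/2}\Gamma(p+1)^{2/p}$. If $T\leq\eps$, we have directly $y(T)\leq4c^2\eps T$.
\end{proof}

\subsection{Uniform accuracy of the AP scheme}

Let $(v_j)$ be a finite family of nodes in $V$. We denote by $f_{ij}^n$ the mass at $(x_i,v_j)$, and we set
$$
f_\delta^n=\sum_{i,j}f_{ij}^n\,\delta_{(x_i,v_j)},\qquad\rho_i^n=\frac1{\dx}\sum_jf_{ij}^n .
$$
In this subsection $\rho_\delta^n$ is the first marginal of $f_\delta^n$, and $u^n_{i+1/2}$ is again given by \eqref{udis}. The equilibrium in cell $i$ is
$$
E_i^n=\int_0^1E\big((1-\theta)u^n_{i-1/2}+\theta u^n_{i+1/2}\big)\,d\theta .
$$
It is replaced by a probability measure $e_i^n=\sum_je_{ij}^n\delta_{v_j}$, and $f^{ini}$ is replaced by a probability measure $f_\delta^0$ on the grid. We only require that, for some $\gamma\geq0$,
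\begin{equation}\label{hyp:gamma}
d_1(e_i^n,E_i^n)\leq\gamma,\qquad d_1(f_\delta^0,f^{ini})\leq\dx+\gamma .
\end{equation}
The splitting scheme of \cite{JV}, with the conventions of Remark \ref{rem:scheme}, is
\begin{align}
f_{ij}^{n+1/2}&=e^{-\dt/\eps}f_{ij}^n+\big(1-e^{-\dt/\eps}\big)\,\dx\,\rho_i^n\,e_{ij}^n,\label{relax}\\
f_{ij}^{n+1}&=(1-\lambda c)f_{ij}^{n+1/2}+\frac\lambda2(c+v_j)f_{i-1,j}^{n+1/2}+\frac\lambda2(c-v_j)f_{i+1,j}^{n+1/2}.\label{transp}
\end{align}

\begin{remark}
In \cite{JV} the nodes are equispaced with step $\delta v$, and $e_i^n$ is the normalized trapezoidal quadrature of $E_i^n$. If the densities $E(\cdot,u)$ are $\Lambda$-Lipschitz, one can take $\gamma=(\frac12+2c^2\Lambda)\delta v$. Indeed, sending each velocity to the nearest node costs at most $\delta v/2$. The resulting masses differ from the trapezoidal ones by at most $c\Lambda\delta v$ in $\ell^1$, and normalization at most doubles this error. Finally, on $V$ the distance $d_1$ is at most $c$ times the $\ell^1$ distance. For $f_\delta^0$ one projects $f^{ini}$ on the nearest nodes.
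\end{remark}

\begin{theorem}\label{th:AP}
Let $W$ be pointy and $f^{ini}\in\calP_1(\RR\times V)$. Assume \eqref{hyp:E}, \eqref{hyp:gamma} and $\lambda c\leq1$. Then, for every $\eps>0$ and every $n$, the scheme \eqref{relax}--\eqref{transp} satisfies
$$
d_1\big(\rho_\delta^n,\rho_\eps(t_n)\big)\leq D_n,\qquad d_1\big(f_\delta^n,f_\eps(t_n)\big)\leq2(1+L)D_n,
$$
where $D_n$ does not depend on $\eps$:
$$
D_n=e^{2Lt_n}\Big(4\sqrt{c\,t_n\,\dx}+(4+t_n+5Lt_n)\,\dx+(1+3t_n)\,\gamma\Big).
$$
Moreover $d_1(\rho_\delta^n,\rho(t_n))\leq D_n+4c\,e^{2Lt_n}\sqrt{\eps t_n}$.
\end{theorem}

\begin{proof}
The last assertion follows from the first one and Theorem \ref{th:hydro}. We fix $n$ and put $T=t_n$. For $t\in[0,T]$ we write
$$
n(t)=\lfloor t/\dt\rfloor,\qquad\bar t=n(t)\dt,\qquad\theta(t)=t-\bar t,\qquad\Sigma(t)=t+\bar t .
$$
Note that $0\leq c\,\theta(t)\leq c\dt\leq\dx$. The proof has five steps.

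\medskip
{\it (i) A Duhamel formula for the scheme.}
Let $\Pi^k=\dx\sum_i\rho_i^k\,\delta_{x_i}\otimes e_i^k$, and let $\calL$ be the linear operator in \eqref{transp}. It is a Markov transition: a particle keeps its velocity $v$, and moves by $\pm\dx$ with probabilities $\frac\lambda2(c\pm v)$. This displacement has mean $v\dt$, mean absolute value $c\dt$, and second moment $c\,\dx\,\dt$. Thus $f_\delta^k$ is a probability measure for all $k$. Since \eqref{relax} preserves the density,
\begin{equation}\label{speeddis}
d_1(\rho_\delta^{k+1},\rho_\delta^k)\leq c\dt .
\end{equation}
Iterating \eqref{relax}--\eqref{transp} gives
$$
f_\delta^k=e^{-t_k/\eps}\calL^kf_\delta^0+\sum_{l<k}\Big(\int_{t_l}^{t_{l+1}}k_\eps(t_k-s)\,ds\Big)\calL^{k-l}\Pi^l .
$$
We interpolate by $f_\delta(t)=e^{-\theta(t)/\eps}f_\delta^{n(t)}+(1-e^{-\theta(t)/\eps})\Pi^{n(t)}$. This measure has first marginal $\rho_\delta^{n(t)}$, and
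\begin{equation}\label{duhameldis}
f_\delta(t)=e^{-t/\eps}\calL^{n(t)}f_\delta^0+\int_0^tk_\eps(t-s)\,\calL^{n(t)-n(s)}\Pi^{n(s)}\,ds .
\end{equation}
The weights are exactly those of \eqref{duhamel}.

\medskip
{\it (ii) A corrected cost.}
Let $\eta=\dx+2\sqrt{cT\dx}$ and $\phi(z)=\sqrt{\eta^2+z^2}$. Then
$$
\max(\eta,|z|)\leq\phi(z)\leq\eta+|z|,\qquad|\phi'|\leq1,\qquad0\leq\phi''\leq1/\eta .
$$
Let $Y(t)$ be the quantile function of $\rho_\delta^{n(t)}$, and let $Z(t)=X_\eps(t)-Y(t)$. We define
$$
\Phi(t)=\int_0^1\phi(Z(t))\,dm,\qquad Q(t)=\big\langle\phi'(Z(t)),b[X_\eps(t)]\big\rangle,\qquad\Psi=\Phi-\theta Q .
$$
Since $|Q|\leq c$, we have $|\Psi-\Phi|\leq\dx$, and hence $\Psi\geq0$.

For $s<t$, set $\tau=t-s$, $\bar\tau=\bar t-\bar s$ and $\ell=\tau+\bar\tau=\Sigma(t)-\Sigma(s)$. By \eqref{speed} and \eqref{speeddis}, $\|Z(t)-Z(s)\|_1\leq c\ell$. Together with \eqref{blip}, this gives $|Q(t)-Q(s)|\leq c^2\ell/\eta+Lc\tau$. Therefore
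\begin{equation}\label{Qlip}
\theta(t)\,|Q(t)-Q(s)|\leq\ell\Big(\frac{c\dx}\eta+L\dx\Big).
\end{equation}

\medskip
{\it (iii) Coupling of two flights.}
Fix $s<t$ and let $k=n(s)$. The one-sided limits of $W'*\rho_\delta^k$ at $x_i$ differ from $u^k_{i\pm1/2}$ by at most $w_\infty\dx$. By \eqref{hyp:E} and \eqref{hyp:gamma},
$$
d_1\big(\widehat E_{\rho_\delta^k}(x_i),e_i^k\big)\leq\tfrac12L\dx+\gamma .
$$
Conditionally on $Y(s)=x_i$, the variable $\calV[Y(s)]$ has law $\widehat E_{\rho_\delta^k}(x_i)$. Gluing an optimal plan for each $i$, we obtain a random velocity $\widetilde v$ such that $(Y(s),\widetilde v)$ has law $\Pi^k$ and $\EE|\calV[Y(s)]-\widetilde v|\leq\frac12L\dx+\gamma$. Let $v=\calV[X_\eps(s)]$. By \eqref{Vlip} and $\|Z(s)\|_1\leq\Psi(s)+\dx$,
\begin{equation}\label{vv}
\EE|v-\widetilde v|\leq L\Psi(s)+\tfrac32L\dx+\gamma .
\end{equation}

We now perform $n(t)-n(s)$ steps of the walk $\calL$ with velocity $\widetilde v$, using independent randomness. The displacement is $\bar\tau\widetilde v+\zeta$, where, conditionally on $(m,v,\widetilde v)$, the variable $\zeta$ is centered with variance at most $c\,\dx\,\bar\tau$. The pairs
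$$
\big(X_\eps(s)+\tau v,\,v\big)\qquad\text{and}\qquad\big(Y(s)+\bar\tau\widetilde v+\zeta,\,\widetilde v\big)
$$
form a coupling of the components of index $s$ in \eqref{duhamel} and \eqref{duhameldis}. The difference of their positions is
$$
\Delta=Z(s)+(\tau-\bar\tau)v+\bar\tau(v-\widetilde v)-\zeta .
$$
We remove $\zeta$ by Taylor's formula, then $\bar\tau(v-\widetilde v)$ by the bound $|\phi'|\leq1$, and finally $(\tau-\bar\tau)v$ by Taylor's formula. Since $\EE[v\,|\,m]=b[X_\eps(s)]$, we find
$$
\EE\phi(\Delta)\leq\Phi(s)+(\tau-\bar\tau)Q(s)+\frac{c^2(\tau-\bar\tau)^2}{2\eta}+\bar\tau\,\EE|v-\widetilde v|+\frac{c\,\dx\,\bar\tau}{2\eta}.
$$
Now $\tau-\bar\tau=\theta(t)-\theta(s)$. This gives both $c^2(\tau-\bar\tau)^2\leq c\,\dx\,\ell$ and
$$
\Phi(s)+(\tau-\bar\tau)Q(s)-\theta(t)Q(t)=\Psi(s)+\theta(t)\big(Q(s)-Q(t)\big).
$$
Using \eqref{Qlip} and \eqref{vv}, we conclude that
\begin{equation}\label{key}
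\EE\phi(\Delta)-\theta(t)Q(t)\leq e^{L\ell}\Psi(s)+R\ell,\qquad R=\frac{2c\dx}\eta+\frac52L\dx+\gamma .
\end{equation}

The first terms of \eqref{duhamel} and \eqref{duhameldis} are coupled in the same way, starting from an optimal coupling $(x,v)$, $(\widetilde x,\widetilde v)$ of $f^{ini}$ and $f_\delta^0$. In that case $\Delta=x-\widetilde x+\theta(t)v+\bar t(v-\widetilde v)-\zeta$, and
$$
\EE\phi(\Delta)\leq\eta+\dx+(1+T)(\dx+\gamma)+\frac{c\,\dx\,\bar t}{2\eta}.
$$
Hence
\begin{equation}\label{key0}
\EE\phi(\Delta)-\theta(t)Q(t)\leq B+R\Sigma(t),\qquad B=\eta+2\dx+(1+T)(\dx+\gamma).
\end{equation}

\medskip
{\it (iv) Estimate on the density.}
The quantity $\Phi(t)$ is the optimal cost, for $\phi$, between the first marginals of $f_\eps(t)$ and $f_\delta(t)$. By convexity, \eqref{key} and \eqref{key0} imply $\Psi(t)\leq\Theta(t)$, where
$$
\Theta(t)=e^{-t/\eps}\big(B+R\Sigma(t)\big)+\int_0^tk_\eps(t-s)\Big(e^{L(\Sigma(t)-\Sigma(s))}\Psi(s)+R\big(\Sigma(t)-\Sigma(s)\big)\Big)ds .
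$$
Set $z=e^{-L\Sigma}\Psi-R\Sigma$. Since $e^{-L\Sigma}\leq1$ and the weights add up to $1$,
$$
z(t)\leq e^{-L\Sigma(t)}\Theta(t)-R\Sigma(t)\leq e^{-t/\eps}B+\int_0^tk_\eps(t-s)z(s)\,ds .
$$
Lemma \ref{lem:renew}, with no constant term, gives $z\leq B$. The right-hand side above is then at most $B$ as well. Since $\Sigma\leq2T$ and $4cT\dx/\eta\leq2\sqrt{cT\dx}$,
\begin{equation}\label{final}
\Psi(t)\leq\Theta(t)\leq e^{2LT}(B+2RT)\leq D_n,\qquad0\leq t\leq T .
\end{equation}
As $\theta(T)=0$, we get $d_1(\rho_\delta^n,\rho_\eps(T))\leq\Phi(T)=\Psi(T)\leq D_n$.

\medskip
{\it (v) Estimate on the distribution function.}
We use the couplings of step (iii) with $t=T$, for which $f_\delta(T)=f_\delta^n$. By \eqref{key} and \eqref{key0}, the positions contribute at most $\Theta(T)\leq D_n$ to the averaged cost. Since $D_n\geq4\dx+\gamma$, it follows from \eqref{vv}, \eqref{final} and \eqref{hyp:gamma} that $\EE|v-\widetilde v|\leq(1+2L)D_n$ in each coupling. The convexity of $d_1$ ends the proof.
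\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Optimality of the rates}

In the experiments of \cite{FLTV}, a pointy attractive potential appears to compensate numerical diffusion, so one might expect a better order than $1/2$. For general data this fails, whatever the attractive interaction. A similar phenomenon for scalar conservation laws was found by \c{S}abac \cite{Sabac}.

\begin{theorem}\label{th:opt}
Let $W$ be pointy and let $a$ be nondecreasing, satisfying \eqref{hyp:a} with $c>\max_\calI|a|$. Fix $T>0$ and $\lambda$ satisfying \eqref{CFL}. For every positive function $\omega$ with $\omega(0^+)=0$, there is a compactly supported probability measure $\rho^{ini}$ for which the scheme \eqref{udis}--\eqref{Jdis} satisfies
$$
\limsup_{\dx\to0}\ \frac{\max_{t_n\leq T}d_1\big(\rho_\delta^n,\rho(t_n)\big)}{\omega(\dx)\sqrt{\dx}}=+\infty .
$$
\end{theorem}

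\begin{proof}
{\it (i) A solution made of separated atoms.}
For $j\geq1$, divide $B_j=(2^{-j},2^{1-j})$ into finitely many intervals of equal length $r_j$, to be chosen later. Let $(I_k)$ be the family of all these intervals, $z_k$ their midpoints, and $P$ the operator of averaging on each $I_k$. By \eqref{blip}, we can solve $\dot X=Pb[X]$ in $L^\infty(0,1)$ with
$$
X(0)=(4+2\alpha T)\,e^{\alpha w_\infty T}z_k\quad\text{on }I_k .
$$
Then $X(t)$ takes a constant value $y_k(t)$ on $I_k$. For $k\neq l$, $m\in I_k$ and $m'\in I_l$, we have $|m-m'|\leq2|z_k-z_l|$. By \eqref{Ulip}, the ratio $q=(y_k-y_l)/(z_k-z_l)$ thus satisfies $|\dot q|\leq2\alpha+\alpha w_\infty|q|$. Gronwall's lemma gives
\begin{equation}\label{sep}
\frac{y_k(t)-y_l(t)}{z_k-z_l}\geq4,\qquad0\leq t\leq T .
\end{equation}
So $X(t)\in\calK$ and its plateaus are the $I_k$. Since \eqref{weak} holds, $X$ is the Lagrangian solution by Proposition \ref{prop:sol}.

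\medskip
{\it (ii) A test function.}
Fix $j$, and write $\mu=2^{-j}$ and $r=r_j$. We take $\dx=\Lambda r^2$, with a constant $\Lambda$ chosen below, and we assume $r$ so small that $\dx\leq r/8$ and $\dt\leq T/2$. Constants denoted by $C$ depend neither on $\Lambda$, nor on $j$, nor on the lengths of the intervals. Let $\mathcal E=\max_{t_n\leq T}\|Y^n-X(t_n)\|_1$.

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(z)=1-z^2$ for $|z|\leq\frac12$, and set
$$
H^n=\sum_{I_k\subset B_j}\int_0^1\chi\Big(\frac{Y^n(m)-y_k(t_n)}r\Big)\,dm .
$$
All sums over $k$ below have this range. For such $k$, \eqref{sep} gives $|y_k-y_l|\geq2r$ for every $l\neq k$, and $|y_k-y_l|\geq4r$ if in addition $I_l\subset B_j$. Hence the bumps have disjoint supports, and replacing $Y^n$ by $X(t_n)$ in $H^n$ gives exactly $\mu$. It follows that
\begin{equation}\label{Hn}
|H^n-\mu|\leq C\mathcal E/r .
\end{equation}

\medskip
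{\it (iii) One time step.}
Let $t_{n+1}\leq T$. Take $\xi$, $\beta$, $\sigma$ from Lemma \ref{lem:walk}, and let $\Delta_k=\xi-y_k(t_{n+1})+y_k(t_n)$. Then $|\Delta_k|\leq2\dx\leq r/4$. The conditional variance of $\xi$ is $\pi(1-\pi)\dx^2$, where $\pi=\lambda(c\pm\beta)$. With $c_0=(c-\max_\calI|a|)^2/(2c)>0$, we deduce
$$
c_0\,\dx\,\dt\leq\EE[\Delta_k^2\,|\,m]\leq C\,\dx\,\dt .
$$
Since $\sigma$ is orthogonal to the functions of $Y^n$, Taylor's formula gives $H^{n+1}-H^n=T_1+T_2$, with
\begin{align*}
T_1&=\frac1r\sum_k\int_0^1\chi'\Big(\frac{Y^n(m)-y_k(t_n)}r\Big)\int_{t_n}^{t_{n+1}}\big(\beta(m)-\dot y_k(s)\big)\,ds\,dm,\\
T_2&=\frac1{2r^2}\sum_k\EE\big[\chi''(\zeta_k)\Delta_k^2\big],\qquad\Big|\zeta_k-\frac{Y^n(m)-y_k(t_n)}r\Big|\leq\frac14 .
\end{align*}
For a given $m$, at most one index $k$ contributes to these sums.

Let $Z=|Y^n-X(t_n)|$, and call $m$ good if $Z(m)\leq r/4$. The other points form a set of measure at most $4\mathcal E/r$. A good $m\notin B_j$ contributes neither to $T_1$ nor to $T_2$. For a good $m\in I_k\subset B_j$, we have $\chi''(\zeta_k)=-2$. Therefore
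$$
T_2\leq\Lambda\dt\,\big(-c_0\mu+C\mathcal E/r\big).
$$
If $m\in I_l$ contributes to the term $k$ of $T_1$, then $|Y^n(m)-y_k(t_n)|<r$, so $|y_k(t_n)-y_l(t_n)|\leq r+Z(m)$. By \eqref{sep}, $|m-m'|\leq r+Z(m)$ for all $m'\in I_k$. Now $\dot y_k(s)$ is the mean of $b[X(s)]$ on $I_k$. So \eqref{Ulip}, \eqref{speed} and $|\beta-b[Y^n]|\leq L\dx$ yield
$$
|\beta(m)-\dot y_k(s)|\leq C\big(r+Z(m)+\mathcal E\big).
$$
The contributing points have measure at most $\min(1,\mu+4\mathcal E/r)$. Hence $|T_1|\leq C\dt\,(\mu+\mathcal E/r)$.

\medskip
{\it (iv) Conclusion.}
We sum over $n<N$, where $T/2\leq t_N\leq T$, and use \eqref{Hn}:
$$
-C\,\frac{\mathcal E}r\leq t_N\Big((C-\Lambda c_0)\mu+C(1+\Lambda)\frac{\mathcal E}r\Big).
$$
With $\Lambda=(C+1)/c_0$, this gives $\mathcal E\geq c_1\mu r=c_1\Lambda^{-1/2}\,2^{-j}\sqrt{\dx}$. The constants $c_1>0$ and $\Lambda$ do not depend on $j$ or on the lengths of the intervals. It remains to choose each $r_j$ small enough for step (ii), and such that $\omega(\Lambda r_j^2)\leq4^{-j}$.
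\end{proof}

\begin{remark}
The exponents $1/2$ of Section \ref{sec:AP} cannot be raised either. If $E=\frac12(\delta_{-c}+\delta_c)$ and $f^{ini}=\delta_0\otimes E$, then $\rho(t)=\delta_0$, and the equations for the second moments give
$$
d_2\big(\rho_\eps(t),\rho(t)\big)^2=2c^2\big(\eps t-\eps^2(1-e^{-t/\eps})\big).
$$
For Theorem \ref{th:AP}, take any $E$ and $W$, let $0$ be a velocity node, and let $f^{ini}=f_\delta^0=\delta_{(0,0)}$. As $\eps\to\infty$, the exact density tends to $\delta_0$, whereas $\rho_\delta^n$ tends to the law of a symmetric random walk with variance $c\,t_n\dx$. For fixed $\lambda$ and $t_n>0$, the distance $d_1$ between them is of order $\sqrt{\dx}$, by the central limit theorem.
\end{remark}

\subsection{Linear velocity in any dimension}

The potentials of \cite{DLV,FLTV} are only semiconcave, with our sign convention. For $a=\mathrm{id}$, the proof of Theorem \ref{th:hydro} needs neither more regularity nor one space dimension.

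Let $W:\RR^N\to\RR$ be even, Lipschitz, of class $C^1$ outside $0$, and such that $W-\frac L2|x|^2$ is concave for some $L\geq0$. We set $\nabla W(0)=0$ and $\ahat_\mu=\nabla W*\mu$. For $|u|\leq\|\nabla W\|_\infty$, let $E(u)$ be a probability measure on $\{|v|\leq c\}$ with mean $u$, depending measurably on $u$. We set $\Pi[\mu]=\mu(dx)\,E(\ahat_\mu(x))(dv)$.

\begin{theorem}\label{th:multi}
Let $f_\eps$ be a weakly continuous curve of probability measures on $\RR^N\times\{|v|\leq c\}$ solving \eqref{duhamel}, where $\rho^{ini}$ has a finite second moment. Let $\rho$ be the solution of $\pa_t\rho+\mathrm{div}(\ahat_\rho\rho)=0$ with datum $\rho^{ini}$ constructed in \cite{CDFLS,CJLV}. Then
$$
d_2\big(\rho_\eps(t),\rho(t)\big)\leq4c\,e^{2Lt}\sqrt{\eps t}.
$$
\end{theorem}

\begin{proof}
Both curves are $c$-Lipschitz for $d_2$, so it suffices to prove \eqref{flight} for $p=2$. The function $W-\frac L2|x|^2$ is even and concave, so $0$ is a supergradient at the origin. Hence $(x-y)\cdot(\nabla W(x)-\nabla W(y))\leq L|x-y|^2$ for all $x$, $y$. Let $(Y,X)$ be any coupling of $\mu$ and $\nu$, let $(Y',X')$ be an independent copy, and set $Z=Y-X$, $Z'=Y'-X'$. Since $\nabla W$ is odd, the symmetrization of \cite{CJLV,DLV} gives
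\begin{equation}\label{sym}
\begin{split}
\EE\big[Z\cdot(\ahat_\mu(Y)-\ahat_\nu(X))\big]&=\tfrac12\EE\big[(Z-Z')\cdot\big(\nabla W(Y-Y')-\nabla W(X-X')\big)\big]\\
&\leq L\,\EE|Z|^2 .
\end{split}
\end{equation}

By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a random curve $X(t)$, with law $\rho(t)$ at each time, such that $\dot X=\ahat_{\rho(t)}(X)$ for almost every $t$. Let $Y$ have law $\rho_\eps(s)$ and be optimally coupled with $X(s)$. Set $\beta=\ahat_{\rho_\eps(s)}(Y)$, and let $v$ have law $E(\beta)$ conditionally on $Y$ and on the curve $X$. Then $Y+\tau v$ has law $\mu_{s,t}$. With $Z_r=Y-X(s+r)$,
\begin{align*}
\EE|Z_\tau+\tau v|^2=\EE|Z_0|^2&+2\int_0^\tau\EE\big[Z_r\cdot(\beta-\dot X(s+r))\big]\,dr\\
&+2\int_0^\tau\EE\big[(Z_\tau-Z_r)\cdot\beta\big]\,dr+\tau^2\,\EE|v|^2 .
\end{align*}
Let $d^2=\EE|Z_0|^2$. By \eqref{sym}, the right-hand side is at most
$$
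d^2+2L\tau(d+c\tau)^2+2c^2\tau^2\leq e^{4L\tau}(d^2+4c^2\tau^2).
$$
This is \eqref{flight}.
\end{proof}

For $N=1$, $c\geq\|W'\|_\infty$ and $E(u)=\frac12(1+\frac uc)\delta_c+\frac12(1-\frac uc)\delta_{-c}$, the kinetic equation is the Jin--Xin system
$$
\pa_t\rho+\pa_xJ=0,\qquad\pa_tJ+c^2\pa_xJ_0=\frac1\eps(\ahat_\rho\rho-J),\qquad J_0=\rho .
$$
Theorem \ref{th:multi} thus gives the rate left open in \cite{FLTV}, for all the potentials considered there.

\subsection{A kinetic model for chemotaxis}

The two-velocity model simulated in \cite{JV} corresponds to $W=\frac12e^{-|x|}$ and
$$
E(u)=\varphi(-cu)\,\delta_c+\varphi(cu)\,\delta_{-c},
$$
where the turning rate $\varphi\geq0$ is of class $C^1$ and satisfies $\varphi(x)+\varphi(-x)=1$. Here $a(u)=c(\varphi(-cu)-\varphi(cu))$ and $d_1(E(u),E(u'))=|a(u)-a(u')|$. So \eqref{hyp:E} holds with $\alpha=\max_\calI|a'|$, and $L=\alpha$. With the nodes $\pm c$ and data carried by these two velocities, we can take $\gamma=0$. The splitting scheme is then accurate to $O(\sqrt{\dx})$ on bounded time intervals, uniformly in $\eps$.

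In the attractive case, the limit $\rho$ is the duality solution, and the estimates hold through the formation and the collisions of aggregates. In the repulsive case, where $a$ is nonincreasing, they hold with the same constants. By Proposition \ref{prop:sol}, the limit then coincides with the integrable weak solution whenever one exists.

\end{document}
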